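\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Angular Dependence of the Interlayer Conductivity of a Layered Metal with a Density Wave, to All Orders in the Potential and the Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshioka [cond-mat/9506040] traced the low-temperature angular magnetoresistance oscillation of (BEDT-TTF)$_2$MHg(SCN)$_4$ to localization along the magnetic field, treating a density wave perturbatively.
We obtain rigorous results for the Kubo conductivity $\sigma_{zz}$ of his model with all Landau levels kept.
For a potential of any nonzero strength, $\sigma_{zz}$ has no Drude term at any incommensurate angle, provided the interlayer hopping is below an angle-independent threshold.
At almost every angle the energy-averaged $\sigma_{zz}$ is then of order $1/\tau$, up to a power of $\log\tau$, where $\tau$ is the relaxation time.
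At Yoshioka's dips it is generically of order $\tau$, and the Drude weight of a fractional dip is exponentially small in its order.
For arbitrarily large hopping we show that the same laws hold in a set of Landau bands whose density has an explicit positive lower bound.
\end{abstract}

\maketitle

The interlayer resistance of a layered organic metal oscillates when a strong magnetic field is tilted.
A warped cylindrical Fermi surface produces peaks at the Yamaji angles~\cite{yamaji}.
Below about 8\,K the salts (BEDT-TTF)$_2$MHg(SCN)$_4$ behave differently: the resistance is very large, and it has sharp dips that are periodic in the tangent of the tilt angle~\cite{kart}.
A density wave is present in this phase.

Two approximate descriptions of its effect exist.
In the first, the wave cuts the cylinder into open sheets~\cite{kart}.
Quasiclassical motion on open sheets gives $\sigma_{zz}\propto\tau$ at the dips and $\sigma_{zz}\propto1/\tau$ between them~\cite{blundell,lebed}.
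Magnetic breakdown has been added to such calculations through classical probabilities~\cite{nowo}.
In the second, Yoshioka~\cite{yoshioka} kept the Landau levels and treated the wave as a perturbation.
He found that it acts as a periodic potential along the field, and argued that electrons localize unless this period is a multiple of the layer spacing.
Projected onto one Landau level, his model is Harper's equation, which also arises in Refs.~\cite{koshino,paul}.
That equation localizes only if the effective potential exceeds twice the effective hopping~\cite{aubry,jito}, so incommensurability alone is not sufficient.
Moreover, the salts show both reconstructed and breakdown orbits~\cite{kart14}, so neither approximation is controlled there.

Here we prove the two laws, $\tau$ and $1/\tau$ (the latter up to logarithms), without either approximation.
The potential may have any strength relative to the cyclotron energy, so that the bands may overlap and breakdown is included coherently.
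We also determine what happens at the remaining, arithmetically exceptional, angles, and we show that the effect survives in many Landau bands when the hopping is large.

The reason is as follows.
An electron that hops to the next layer sees the wave shifted in phase.
For a small range of phases, a slab of $N$ layers transmits an amplitude that is exponentially small in $N$.
This range has width of order $1/N$ at least.
At an incommensurate angle the phase visits every range, so each electron is trapped between two opaque slabs.
At a dip the phase is the same in all layers and Bloch waves form.

We take layers at $z=jc$ with hopping $t\ne0$ between neighbors, and choose the $x$-axis along the in-plane part $Q_\perp\neq0$ of the wave vector:
\begin{align}
(H\Psi)_j={}&\Big[\frac{(\mathbf p-e\mathbf A)^2}{2m}+V_0\cos(Q_\perp x+Q_zcj)\Big]\Psi_j\nonumber\\
&+t(\Psi_{j+1}+\Psi_{j-1}).
\end{align}
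Here $\mathbf p$ is the in-plane momentum, $V_0\neq0$, $\mathbf B=B_z(\tan\theta\cos\phi,\tan\theta\sin\phi,1)$, and $\mathbf A=(B_yz,\,B_zx-B_xz,\,0)$.
Let $\ell^2=\hbar/eB_z$ and $(a,b)=(c/\ell)\tan\theta\,(\cos\phi,\sin\phi)$.
Since $k_y$ is conserved, we put
\[
\Psi_j=e^{i(k_yy+eB_ycjx/\hbar+\gamma_j)}u_j(\xi),\qquad \xi=x/\ell-k_y\ell-ja .
\]
The constants $\gamma_j$ are chosen to cancel the $\xi$-independent phases in the hopping.
From now on all energies, including $t$, are in units of $\hbar\omega_c/2$.
The Hamiltonian becomes, exactly,
\begin{align}
(Hu)_j&=h(\kappa+2\pi\alpha j)u_j+t(Du_{j+1}+D^\dagger u_{j-1}),\label{chain}\\
h(\kappa)&=h_0+2g\cos(\lambda\xi+\kappa),\qquad h_0=-\partial_\xi^2+\xi^2 ,\nonumber
\end{align}
with the unitary operator $D=\exp(ib\xi-a\partial_\xi)$, and with $g=V_0/\hbar\omega_c$, $\lambda=Q_\perp\ell$, $\kappa=Q_\perp k_y\ell^2$ and
\begin{equation}
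2\pi\alpha=c\,(Q_z+Q_\perp\tan\theta\cos\phi).
\end{equation}
Yoshioka's dips are at integer $\alpha$.
The Landau levels are $E_n=2n+1$.
The diagonal elements of $e^{i\lambda\xi}$ and $D$ in level $n$ are $f_n(\lambda)$ and $f_n(\mu)$, where
\[
f_n(x)=e^{-x^2/4}L_n(x^2/2),\qquad \mu=(c/\ell)\tan\theta .
\]

Let $X$ be the layer index, $P_j$ the projection on layer $j$, and $v=i[H,X]$.
For operators $A(\kappa)$ on which a shift by one layer acts as $\kappa\to\kappa+2\pi\alpha$, the trace per layer is
\[
\T A=\int_0^{2\pi}\frac{d\kappa}{2\pi}\operatorname{Tr}P_0A(\kappa)P_0 .
\]
It is cyclic, and we write $\|A\|_2^2=\T A^\dagger A$.
Scattering is described by a constant level width $\Gamma=\hbar/2\tau$.
With $z=E+i\Gamma$, $G=(H-z)^{-1}$ and $\delta_\Gamma=(\Gamma/\pi)G^\dagger G$, the Kubo--Greenwood conductivity per spin at Fermi energy $E$ is $\sigma_{zz}=(e^2c/2\pi\hbar\ell^2)\,\sigma$.
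The function $\sigma$ and the density of states $\rho$ are
\begin{equation}
\sigma=\pi\T(v\delta_\Gamma v\delta_\Gamma)=\frac{\Gamma^2}{\pi}\|GvG\|_2^2,\qquad
\rho=\frac{\Gamma}{\pi}\|G\|_2^2 .\label{kubo}
\end{equation}
These are finite because $h_0^{-1}$ is Hilbert--Schmidt.
The integral of $\rho$ over a bounded interval stays bounded as $\Gamma\to0$.
We always have $\Gamma\sigma/\rho\le4t^2$, and a Drude term means that this ratio does not tend to zero.

To state the results we need a measure of level mixing.
Let $\Pi$ project on level $n$, let $s=|gf_n(\lambda)|>0$, and put $W_0^2=s\Pi+|h_0-E_n|$.
Define
\begin{equation}
\eta=s+(|g|+|t|)\max_U\|W_0^{-1}(U-U_{nn}\Pi)W_0^{-1}\|,\label{eta}
\end{equation}
where $U$ is $e^{i\lambda\xi}$ or $D$.
This number tends to zero in Yoshioka's limit $g,t\to0$ at fixed ratio.
We show at the end that it also tends to zero for most large $n$, whatever $g$ and $t$ are.

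\emph{Theorem.} Let $I$ be an energy interval of one of two kinds.

(I) $I$ is any compact interval and $|t|<t_0$, where $t_0>0$ depends only on $I$, $g$ and $\lambda$.

(II) $I=[E_n-5s,E_n+5s]$, where for some $\varepsilon>0$
\begin{equation}
|tf_n(\mu)|\le(1-\varepsilon)\,|gf_n(\lambda)|,\qquad \eta\le\eta_0(\varepsilon).\label{AA}
\end{equation}
Here $\eta_0>0$ depends only on $\varepsilon$. This interval contains the whole $n$th Landau band.

Then the following hold as $\Gamma\to0$, the upper bounds being uniform in $E\in I$.

(a) For every irrational $\alpha$, $\Gamma\sigma/\rho\to0$.

(b) If $\operatorname{dist}(q\alpha,\mathbb Z)\ge{\rm const}\cdot q^{-\nu}$ for all integers $q\ge1$, then
\begin{equation}
\sigma\le C\,\Gamma\rho\,|\log\Gamma|^{2\nu}.\label{dio}
\end{equation}
For any $\nu>1$ this covers almost every field direction.
If the interior of $I$ contains states, then also $\int_I\sigma\,dE\ge\Gamma/C$.

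(c) If $\alpha=p/q$ in lowest terms, then $\limsup\Gamma\sigma/\rho\le Cq^2e^{-c'q}$, with $C$ and $c'>0$ independent of $p$ and $q$.

(d) If $\alpha$ is an integer and $F\ge0$ is a smooth weight supported in $I$, then $\Gamma\int F\sigma\,dE$ converges.
The limit is given in Eq.~(\ref{drude}).
It is positive under the conditions stated after Eqs.~(\ref{dipI}) and (\ref{dipII}).

We begin with the slab.
Let $G_N(\kappa)$ be the resolvent at $z$ of layers $1,\dots,N$ alone, with blocks $G_N(j,k)$.
We shall find constants $L>0$, $w\ge1$ and $C$ with the following property.
For all $E\in I$, all small $\Gamma$ and all $N\geq1$, there is an interval of real $\kappa$ of length $1/Nw$ on which
\begin{equation}
\|G_N(1,N)\|,\ \|G_N(N,1)\|\le Ce^{-LN},\qquad \|G_N\|\le C^N .\label{slab}
\end{equation}
For such $\kappa$ we call the slab opaque.
The proof uses complex phases, as do the Lyapunov exponent bounds of Herman and of Sorets and Spencer~\cite{herman,sorets,duarte}.
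It also counts zeros of a determinant in a strip, an idea used by Han and Schlag~\cite{han}.

The operator $(h(\kappa)-z)h_0^{-1}$ has the form $1+K(\kappa)$, with $K$ Hilbert--Schmidt, entire and $2\pi$-periodic.
Its regularized determinant $d(\kappa)=\det_2(1+K)$ is therefore entire.
It vanishes exactly where $1+K$ is not invertible, and $d\,(1+K)^{-1}$ is entire~\cite{simon}.
The same is true of the determinant $d_N$ of the slab.

Choose $0<y_0\le y$ and a positive weight operator $W$ with bounded inverse.
Put $\tilde t=|t|\,\|W^{-1}DW^{-1}\|$ and $M(\kappa)=\|W(h(\kappa)-z)^{-1}W\|$.
Suppose that
\begin{itemize}
\item[(i)] $2\tilde tM(\kappa)<1$ for $y_0\le|\im\kappa|\le y$, and $M(\kappa)\le M$ on the lines $\im\kappa=\pm y$, with $2\tilde tM<1$;
\item[(ii)] $d$ has at most $w$ zeros per period in $|\im\kappa|<y_0$.
\end{itemize}
By (i), the expansion of $G_N$ in powers of the hopping converges for $y_0\le|\im\kappa|\le y$.
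This stays true when the hopping is reduced to zero, where $d_N=\prod_jd(\kappa+2\pi\alpha j)$.
By the argument principle, $d_N$ has at most $Nw$ zeros $\kappa_i$ per period in $|\im\kappa|\le y$, all with $|\im\kappa_i|<y_0$.

On the lines $\im\kappa=\pm y$ each hop costs at most $x=\tilde tM$.
There are at most $\binom{N-1+2k}{k}$ paths of length $N-1+2k$ between the two ends of the slab.
Summing over $k$ gives, on these lines, $\|G_N\|\le C$ and
\[
\|G_N(1,N)\|,\ \|G_N(N,1)\|\le Cx_*^N,\qquad x_*=\frac{2x}{1+\sqrt{1-4x^2}} .
\]

Now let $S(\kappa)=\prod_i2\sin[(\kappa-\kappa_i)/2]$.
The product $SG_N$ is analytic and bounded in the strip $|\im\kappa|\le y$.
On the line $\im\kappa=\pm y$, the $i$th factor of $S$ has modulus at most $e^{(y\mp\im\kappa_i)/2}(1+e^{y_0-y})$.
The three-lines theorem therefore gives, for real $\kappa$,
\begin{align}
|S|\,\|G_N(1,N)\|&\le Ce^{-LN},\nonumber\\
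e^{-L}&=x_*\big[e^{y/2}(1+e^{y_0-y})\big]^w .\label{L}
\end{align}
The same bound holds for $G_N(N,1)$, and $|S|\,\|G_N\|\le C^N$.

The average of $\log|S|$ over real $\kappa$ is $\sum_i|\im\kappa_i|/2\ge0$.
Hence the maximum of $|S|$ on the real axis is at least $1$.
Bernstein's inequality gives $|S'|\le(Nw/2)\max|S|$, so $|S|\ge1/2$ on an interval of length $1/Nw$.
Thus Eq.~(\ref{slab}) follows from (i), (ii) and $L>0$, for every value of $\alpha$.

In case (I) we need to know that no band of a single layer is flat.
Danilov~\cite{danilov} proved that the two-dimensional Landau Hamiltonian has no eigenvalue if its potential is a nonconstant real trigonometric polynomial and the flux per unit cell, in flux quanta, is the reciprocal of an integer.
Our potential is constant along $y$, so the cell can be chosen to carry one flux quantum (see also Ref.~\cite{danilov26}).
If $E$ were an eigenvalue of $h(\kappa)$ for all real $\kappa$, it would be an eigenvalue of that Hamiltonian.
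Hence $d\not\equiv0$ for every real $E$.
This holds even at the zeros of $f_n(\lambda)$, where the perturbative potential of Ref.~\cite{yoshioka} vanishes.

For each $E\in I$ we can therefore choose $y=y_0\in(0,1]$ such that $d$ has no zero on the lines $\im\kappa=\pm y$.
Take $W=1$.
For complex $z$ near $E$, the resolvent stays bounded on these lines and the number of zeros between them is constant.
Finitely many such neighborhoods cover $I$.
This gives bounds $M$ and $w\ge1$ that depend only on $I$, $g$ and $\lambda$.
Since $x_*\le2|t|M$ and $2e^{1/2}<4$, Eq.~(\ref{L}) yields
\begin{equation}
L\ge\log\frac{t_0}{|t|},\qquad t_0=\frac{4^{-w}}{2M}.
\end{equation}
Condition (i) holds for $|t|<t_0$.
The threshold is determined by a single layer and does not involve the tilt.

In case (II) take $y_0=3<y$ and $W^2=s\Pi+e^{-y}|h_0-E_n|$.
For $\Gamma\le s$, the number $\zeta=(z-E_n)/s$ obeys $|\zeta|\le6$.
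For $|\im\kappa|\le y$, Eq.~(\ref{eta}) gives
\begin{align}
W^{-1}(h(\kappa)-z)W^{-1}={}&(\pm2\cos\kappa-\zeta)\Pi\nonumber\\
&+e^y(1-\Pi)\operatorname{sgn}(h_0-E_n)\nonumber\\
&+O(e^{2y}\eta),
\end{align}
where the sign is that of $gf_n(\lambda)$.
Similarly $\tilde t\le1-\varepsilon+e^y\eta$.
We have $|2\cos\kappa|\ge2\sinh|\im\kappa|$ and $2\sinh3>20$.
So, for $\eta$ small enough given $y$, condition (i) holds, and $M$ can be taken arbitrarily close to $(2\sinh y-6)^{-1}$.

Replace the potential continuously by its diagonal part $2gf_n(\lambda)\cos\kappa\,\Pi$.
No zero of $d$ crosses $|\im\kappa|=3$ during this deformation, and at its end there are two zeros.
Hence $w=2$.
As $\eta\to0$ and then $y\to\infty$, our bound on the right-hand side of Eq.~(\ref{L}) tends to $1-\varepsilon$.
We fix $y$ large, and then $\eta_0(\varepsilon)$ small, so that $L>0$.

To locate the band in case (II), let $H_n=\Pi H\Pi$.
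For real $\kappa$ and $|E-E_n|\le1$,
\begin{equation}
W_0^{-1}(H-E)W_0^{-1}=\Pi\frac{H_n-E}{s}+(1-\Pi)\frac{h_0-E}{|h_0-E_n|}+O(\eta).\label{band}
\end{equation}
On the range of $1-\Pi$ the second term has modulus at least $1/2$.
The spectrum of $H$ in this window therefore lies within $C\eta s$ of that of $H_n$, which lies within $4s$ of $E_n$.
So $I$ contains the band.
This completes the proof of Eq.~(\ref{slab}) in both cases.

We next derive (b).
The passage from opaque slabs to logarithmic spreading follows the idea of Refs.~\cite{dt,jp,ss}.
Let $q$ be the first continued-fraction denominator of $\alpha$ that exceeds $6\pi Nw$.
The Diophantine condition gives $q\le CN^\nu$.
Any $q$ consecutive phases $\kappa+2\pi\alpha j$ leave no gap on the circle longer than $6\pi/q$.
For every $\kappa$ there is thus an opaque slab $[j+1,j+N]$ with $0\le j<q$, and another to the left of the origin.

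Put $\psi=GP_0$, with the Hilbert--Schmidt norm at fixed $\kappa$.
Let $G_>$ be the resolvent of the half-line of layers beyond $j$.
Using the resolvent identity at the two ends of the slab,
\[
1_{X>j+N}\,\psi=t^2\,1_{X>j+N}\,G_>P_{j+N+1}D^\dagger G_N(N,1)D^\dagger P_j\psi .
\]
We have $\|G_>\|\le1/\Gamma$, and the same argument applies on the left.
With $j_0=q+N$ this gives
\[
\|1_{|X|>j_0}\psi\|\le C\Gamma^{-1}e^{-LN}\|\psi\| .
\]
Also $X^2\psi=[X,[X,G]]P_0$ and $[X,G]=G[H,X]G$, so $\|X^2\psi\|\le C\Gamma^{-2}\|\psi\|$.
By the Schwarz inequality,
\[
\|X\psi\|^2\le\big(j_0^2+C\Gamma^{-3}e^{-LN}\big)\|\psi\|^2 .
\]
The $\kappa$-averages of $\|X\psi\|^2$ and $\|\psi\|^2$ are $\|GvG\|_2^2$ and $\|G\|_2^2$.
Choosing $N=\lceil3|\log\Gamma|/L\rceil$ proves Eq.~(\ref{dio}).

For the lower bound, introduce the positive measure
$\Sigma(dE_1,dE_2)=\T[v\,1_{dE_1}(H)\,v\,1_{dE_2}(H)]$.
In terms of the Lorentzian $\delta_\Gamma(\cdot)$ of width $\Gamma$,
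\begin{equation}
\sigma(E)=\pi\int\delta_\Gamma(E-E_1)\,\delta_\Gamma(E-E_2)\,d\Sigma .\label{spec}
\end{equation}
The operator $v$ is unitarily equivalent to multiplication by $2t\sin k$, so it has no kernel.
If the interior of $I$ contains states, it follows that $\Sigma$ gives positive weight to a compact set on which $E_1$ is interior to $I$.
On that set, the integral of the two Lorentzians over $E\in I$ is at least $\Gamma/C$.
This completes (b).

For (a) and (c) the opaque slabs may be far apart, and we use current conservation instead.
Write $v=\sum_jJ_j$, where $J_j=it(P_jDP_{j+1}-P_{j+1}D^\dagger P_j)$ is the current between layers $j$ and $j+1$.
For a function $f$ of the phase, let $v_f=\sum_jf(\kappa+2\pi\alpha j)J_j$.
Let $\beta\ge0$ be a tent function of mean $1$ supported in the opaque interval, and put $\beta_l(\kappa)=\beta(\kappa+2\pi\alpha l)$.
For any integer $q\ge1$,
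\begin{gather*}
1=\beta(\kappa)+[\chi(\kappa+2\pi\alpha)-\chi(\kappa)]+R(\kappa),\\
R=1-\frac1q\sum_{0\le l<q}\beta_l,\qquad
\chi=\frac1q\sum_{0\le i<l<q}\beta_i .
\end{gather*}
Accordingly $v=v_\beta+i[H,\hat\chi]+v_R$, where $\hat\chi=\sum_j\chi(\kappa+2\pi\alpha j)P_j$.
The last two terms are controlled by $G[H,\hat\chi]G=[\hat\chi,G]$ and $\|v_R\|\le2|t|\,\|R\|_\infty$.

To treat $v_\beta$, apply the resolvent identity for the slab $[1,N]$ to $P_1G$ and to $GP_1$ in $GJ_0G$.
The two terms containing $G_N(1,1)$ cancel, and we are left with
\begin{align}
GJ_0G={}&it\,\big[GP_0DP_1G_N-G_NP_1D^\dagger P_0G\big]\nonumber\\
&-it^2G\big[P_0DG_N(1,N)DP_{N+1}\nonumber\\
&\qquad\quad-P_{N+1}D^\dagger G_N(N,1)D^\dagger P_0\big]G .
\end{align}
Sum the translates of this identity with weights $\beta_j$.
Only opaque slabs occur in the sum.
The result is $Gv_\beta G=GK_1+K_2G+GK_3G$, where $K_1$ and $K_2$ are band operators and $K_3$ is a sum of two weighted shifts.
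By Eq.~(\ref{slab}), $\|K_{1,2}\|\le C\|\beta\|_\infty NC^N$ and $\|K_3\|\le C\|\beta\|_\infty e^{-LN}$.

Equation~(\ref{kubo}) says that $(\Gamma\sigma/\rho)^{1/2}=\Gamma\|GvG\|_2/\|G\|_2$.
Collecting the terms, we obtain
\begin{equation}
\Big(\frac{\Gamma\sigma}{\rho}\Big)^{1/2}\le2|t|\,\|R\|_\infty+C\|\beta\|_\infty e^{-LN}+\Gamma\,C(N,q).\label{master}
\end{equation}
The position of the tent depends on $z$, but the right-hand side does not depend on that position.

For irrational $\alpha$, take the tent with base $1/Nw$, so that $\|\beta\|_\infty=4\pi Nw$.
Equidistribution gives $\|R\|_\infty\to0$ as $q\to\infty$.
Letting $\Gamma\to0$, then $q\to\infty$, then $N\to\infty$ proves (a).

For $\alpha=p/q$ with $q\ge4\pi w$, take $N=\lfloor q/4\pi w\rfloor$ and the tent with base $4\pi/q$ and height $q$.
Its translates by multiples of $2\pi/q$ add up to $q$, so $R=0$.
This proves (c) with $c'=L/2\pi w$.
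Smaller $q$ are covered by $\Gamma\sigma/\rho\le4t^2$.

It remains to treat the dips.
For integer $\alpha$, Bloch's theorem reduces Eq.~(\ref{chain}) to
\[
H(\kappa,k)=h(\kappa)+t(e^{ik}D+e^{-ik}D^\dagger),
\]
with eigenvalues $\mathcal E_n(\kappa,k)$ and $v=\partial_kH$.
The quantity $\Gamma\int F(E)\delta_\Gamma(E-E_1)\delta_\Gamma(E-E_2)\,dE$ tends to $F(E_1)/2\pi$ if $E_1=E_2$, and to zero otherwise.
It is bounded by $C/(1+E_1^2)$, which is $\Sigma$-integrable.
Equation~(\ref{spec}) and dominated convergence give
\begin{equation}
\mathcal D\equiv\lim_{\Gamma\to0}\Gamma\!\int\! F\sigma\,dE
=\frac12\sum_n\iint\frac{d\kappa\,dk}{4\pi^2}F(\mathcal E_n)(\partial_k\mathcal E_n)^2 .\label{drude}
\end{equation}

In case (I), let $\epsilon_n(\kappa)$ and $\varphi_{n\kappa}$ be the eigenvalues and real eigenfunctions of $h(\kappa)$.
The eigenvalues are simple, so analytic perturbation theory in $t$ applies uniformly in $\kappa$ and $k$.
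It gives
\begin{gather}
\mathcal D=t^2\sum_n\int\frac{d\kappa}{2\pi}F(\epsilon_n)\,|D_n(\kappa)|^2+O(|t|^3),\label{dipI}\\
|D_n(\kappa)|=\Big|\int e^{ib\xi}\varphi_{n\kappa}(\xi)\,\varphi_{n\kappa}(\xi-a)\,d\xi\Big| .\nonumber
\end{gather}
This form factor is exact in the potential.
Fixing $\alpha$ fixes $a$ and leaves $b$ free.
The last integral is entire in $b$.
It is the Fourier transform of a nonzero function, so its zeros are isolated.
Thus, if $F$ is positive somewhere on a band, $\mathcal D>0$ for sufficiently small $t$ at each point of a dip line, apart from isolated values of $b$.

In case (II), Eq.~(\ref{band}) holds for each $k$, also while the mixing terms are switched off.
So there is exactly one eigenvalue in $I$, and it lies within $C\eta s$ of $E_n+2gf_n(\lambda)\cos\kappa+2tf_n(\mu)\cos k$.
Take $F=1$ on the band.
Bessel's inequality for the first Fourier coefficient in $k$ gives
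\begin{equation}
\mathcal D^{1/2}\ge|tf_n(\mu)|-C\eta s .\label{dipII}
\end{equation}
This is positive except near the Yamaji zeros of $f_n(\mu)$.
The theorem is proved.

These results go beyond the earlier treatments in three respects.
(1) Ref.~\cite{yoshioka} located the dips perturbatively and did not compute a conductivity.
Here the ratio of the energy-averaged $\sigma_{zz}$ at a dip to its value at a typical angle is shown to grow as $\tau^2$, up to logarithms, with all level mixing included.
(2) The quasiclassical laws of Refs.~\cite{blundell,lebed} rest on open orbits.
We find that in the clean limit they require neither open orbits nor a small breakdown probability: case (I) holds for every $V_0\ne0$ and every $B_z$.
The two pictures are therefore limits of one effect.
(3) The rigorous results of Refs.~\cite{jito,duarte,dt,jp,ss} concern finitely many states per site.
Equation~(\ref{chain}) has an unbounded oscillator on each site, and (a) needs no arithmetic condition.

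Some things are not proved.
We do not show that the spectrum is pure point, and (c) is only an upper bound.
The ratio in Eq.~(\ref{AA}) reaches the exact threshold of the projected model~\cite{aubry,jito}, but we do not prove that the full model conducts on the other side of it.
The threshold $t_0$ is not uniform in $B_z$ or $I$, and we have not evaluated it for the salts.
A thermal tail outside $I$ is controlled only by $\sigma\le4t^2\rho/\Gamma$.

Finally we show that the effect persists when neither $g$ nor $t$ is small.
Fix any nonzero $g$ and $t$, and a tilted field for which $\lambda/\mu$ is irrational.
We claim that the Landau indices $n$ to which case (II) applies have lower density at least
\begin{equation}
p(r)=\frac4{\pi^2}\sum_{k=0}^\infty\frac{r^{2k+1}}{(2k+1)^2}\quad(r\le1),\qquad
r=\Big|\frac gt\Big|\sqrt{\frac\mu\lambda},\label{density}
\end{equation}
with $p(r)=1-p(1/r)$ for $r>1$.

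We first bound the matrix elements of $U=D$ or $e^{i\lambda\xi}$.
Let $x_0>0$ be its displacement, $\mu$ or $\lambda$ respectively.
For $l=m-k\ge0$ we have $|U_{mk}|=|U_{km}|=x_0^{-1/2}|u(x_0)|$, where
\[
u(x)=\sqrt{x\,k!/m!}\;(x^2/2)^{l/2}e^{-x^2/4}L_k^l(x^2/2).
\]
This function obeys $\int_0^\infty u^2dx=1$ and $u''+Vu=0$, with
\[
V=\Lambda-(l^2-\tfrac14)/x^2-x^2/4,\qquad \Lambda=m+k+1 .
\]
Suppose that $l\le x_0\sqrt\Lambda/2$ and $\Lambda$ is large.
On $[x_0,\sqrt\Lambda]$ we then have $\Lambda/2\le V\le2\Lambda$, and the total variation of $V$ is at most $\Lambda$.
The Sonin function $Z=u'^2+Vu^2$ satisfies $Z'=V'u^2$, so it varies on this interval by a factor of at most $e^2$.
Integrating by parts,
\[
\int_{x_0}^{\sqrt\Lambda}\!Z\,dx=[uu']+2\!\int_{x_0}^{\sqrt\Lambda}\!Vu^2dx\le C\Lambda^{-1/2}\max Z+4\Lambda .
\]
Hence $\max Z\le C\sqrt\Lambda$.
It follows that $|U_{mk}|\le Cn^{-1/4}$ whenever $|m-n|$ and $|k-n|$ are at most $x_0\sqrt n/4$.

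Write $W_0^{-1}=s^{-1/2}\Pi+Y$, with $Y=(1-\Pi)|h_0-E_n|^{-1/2}$.
The part of $Y$ outside that range of levels has norm $O(n^{-1/4})$.
Inside the range we use the Hilbert--Schmidt norm.
This gives
\begin{gather*}
\|YU\Pi\|,\ \|\Pi UY\|\le Cn^{-1/4}(\log n)^{1/2},\\
\|YUY\|\le Cn^{-1/4}\log n .
\end{gather*}
Therefore $\eta=O(n^{-1/8}(\log n)^{1/2})$ along the indices with $|f_n(\lambda)|\ge\varepsilon n^{-1/4}$.
For all large such $n$, the second condition in Eq.~(\ref{AA}) holds automatically.

For the first condition we use Fej\'er's formula~\cite{szego},
\[
f_n(x)=\Big(\frac{2}{\pi x\sqrt{2n}}\Big)^{1/2}\cos\Big(x\sqrt{2n}-\frac\pi4\Big)+O(n^{-3/4}).
\]
Since $\lambda/\mu$ is irrational, Weyl's criterion shows that the pair $(\lambda\sqrt{2n},\mu\sqrt{2n})$ is equidistributed modulo $\pi$.
As $\varepsilon\to0$, the density of admissible $n$ tends to the probability that $|\cos\omega_2|<r|\cos\omega_1|$, for independent uniform angles $\omega_1$ and $\omega_2$.
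For $r\le1$ this probability is
\[
\frac4{\pi^2}\int_0^{\pi/2}\arcsin(r\cos\omega)\,d\omega .
\]
Expanding the arcsine gives Eq.~(\ref{density}), and exchanging the two angles gives the case $r>1$.

Thus an arbitrarily weak density wave removes the interlayer Drude term from a positive fraction of all Landau bands, however strongly the layers are coupled.
This happens at every incommensurate angle with $\lambda/\mu$ irrational.
For a weak wave the fraction is at least $4r/\pi^2$, and for $r=1$ it is at least one half.

\begin{thebibliography}{99}
\bibitem{yamaji} K. Yamaji, J. Phys. Soc. Jpn. \textbf{58}, 1520 (1989).
\bibitem{kart} M. V. Kartsovnik, A. E. Kovalev, and N. D. Kushch, J. Phys. I France \textbf{3}, 1187 (1993).
\bibitem{blundell} S. J. Blundell and J. Singleton, J. Phys. I France \textbf{6}, 1837 (1996).
\bibitem{lebed} A. G. Lebed, N. N. Bagmet, and M. J. Naughton, arXiv:cond-mat/0404042.
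\bibitem{nowo} A. Nowojewski, P. A. Goddard, and S. J. Blundell, arXiv:0709.2827.
\bibitem{yoshioka} D. Yoshioka, arXiv:cond-mat/9506040.
\bibitem{koshino} M. Koshino, H. Aoki, K. Kuroki, S. Kagoshima, and T. Osada, Phys. Rev. Lett. \textbf{86}, 1062 (2001).
\bibitem{paul} N. Paul, P. J. D. Crowley, and L. Fu, Phys. Rev. Lett. \textbf{132}, 246402 (2024).
\bibitem{aubry} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{jito} S. Jitomirskaya, Ann. Math. \textbf{150}, 1159 (1999).
\bibitem{kart14} M. V. Kartsovnik \emph{et al.}, arXiv:1311.5744.
\bibitem{herman} M. R. Herman, Comment. Math. Helv. \textbf{58}, 453 (1983).
\bibitem{sorets} E. Sorets and T. Spencer, Commun. Math. Phys. \textbf{142}, 543 (1991).
\bibitem{duarte} P. Duarte and S. Klein, Commun. Math. Phys. \textbf{332}, 189 (2014).
\bibitem{han} R. Han and W. Schlag, \emph{Avila's acceleration via zeros of determinants, and applications to Schr\"odinger cocycles}, preprint (2022).
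\bibitem{simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005), Chap. 9.
\bibitem{danilov} L. I. Danilov, Izv. Inst. Mat. Inform. Udmurt. Gos. Univ. \textbf{51}, 3 (2018).
\bibitem{danilov26} L. I. Danilov, arXiv:2601.07495.
\bibitem{dt} D. Damanik and S. Tcheremchantsev, J. Amer. Math. Soc. \textbf{20}, 799 (2007).
\bibitem{jp} S. Jitomirskaya and M. Powell, arXiv:2110.11883.
\bibitem{ss} M. Shamis and S. Sodin, arXiv:2111.10902.
\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (AMS, 1975), Theorem 8.22.1.
\end{thebibliography}

\end{document}
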